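\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Autgr}{\operatorname{Aut}_{\mathrm{gr}}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

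\title{A Chevalley--Shephard--Todd theorem for preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weispfenning showed that the fixed ring of a noetherian graded twisted Calabi--Yau algebra is twisted Calabi--Yau exactly when the algebra is projective over it, under hypotheses on the degree zero part, on the action, and on the simple modules of the fixed ring. We remove these three hypotheses and the grading. We then supply the group-theoretic half of a Chevalley--Shephard--Todd theorem, for every finite group of graded automorphisms of every preprojective algebra of extended Dynkin type. It comes from a theorem on matrix algebras over polynomial rings in any number of variables. In type $E$ only the trivial group has a twisted Calabi--Yau fixed ring. In type $A$ we show that no definition of quasi-reflection can make the classical formulation true.
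\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully and linearly on a polynomial ring $S$ over an algebraically closed field $k$ of characteristic zero. By the work of Shephard and Todd \cite{ST} and Chevalley \cite{Ch}, three properties coincide: $S^G$ is regular, $S$ is free over $S^G$, and $G$ is generated by pseudo-reflections. The first two are homological, while the third can be read off from the group. Kirkman, Kuzmanovich and Zhang extended the homological equivalence to noetherian Artin--Schelter regular algebras \cite[Lemmas 1.10 and 1.11]{KKZ1}. They also defined quasi-reflections by means of trace series, and with these they obtained the whole theorem for skew polynomial rings \cite{KKZ2}.

The non-connected counterparts of regular algebras are the twisted Calabi--Yau algebras. Basic examples are the preprojective algebras
\[
\Pi_Q(k)=k\bar Q\Big/\Big(\sum_{\alpha\in Q_1}(\alpha\alpha^*-\alpha^*\alpha)\Big),
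\]
where $Q$ is an extended Dynkin quiver and $\bar Q$ is its double. Our starting point is the following result of Weispfenning.

\begin{thm*}[{\cite[Theorem 6.5]{We}}]
Let $B$ be a noetherian graded twisted Calabi--Yau algebra of positive dimension, and let $G\subseteq\Autgr(B)$ be finite. Assume that $B_0\cong k^n$, that $G$ fixes $B_0$ pointwise, and that on each side all graded simple $B^G$-modules have the same projective dimension. Then $B^G$ is twisted Calabi--Yau if and only if $\gldim B^G=\gldim B$, if and only if $B$ is projective over $B^G$.
\end{thm*}

The last assumption was removed for $Q=\widetilde A_{n-1}$ in \cite[Theorem 7.7]{We}. The same was expected there for types $D$ and $E$, and the problem of finding a condition on the group was left open. We settle both questions.

First, none of the three assumptions is needed, nor is the grading. Write $\Hdim R$ for the projective dimension of $R$ as a bimodule. In the graded situation above this is $\gldim R$.

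\begin{thm*}[Corollary \ref{fixed}]
Let $B$ be a noetherian twisted Calabi--Yau algebra over any field. Let $C$ be the fixed ring of a finite group whose order is invertible in the field, or of a finite-dimensional semisimple Hopf algebra. The following are equivalent:
\begin{enumerate}
\item $\Hdim C=\Hdim B$.
\item $C$ is twisted Calabi--Yau.
\item $B$ is projective over $C$ on one side (and then on both).
\end{enumerate}
\end{thm*}

Both the noetherian hypothesis and the condition on the order are necessary (Example \ref{exsharp}).

To describe the condition on the group, let $V$ and $W$ be representations of a finite group $H$. For a hyperplane $L\subset V$, let $H_L$ be its pointwise stabilizer. Call $W$ \emph{reflection-closed} if the kernel of $kH\to\End W$ is generated, as a two-sided ideal, by its intersections with the subalgebras $kH_L$. For trivial $W$ and faithful $V$, this says that $H$ is generated by pseudo-reflections.

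\begin{thm*}[Theorem \ref{cov}]
The algebra $(k[V]\otimes\End W)^H$ is twisted Calabi--Yau if and only if $W$ is reflection-closed.
\end{thm*}

By the McKay correspondence, $\Pi_Q(k)=(k[V]\otimes\End W)^\Gamma$, where $\Gamma\subset\SL_2(k)$ is finite and $W$ is the sum of its irreducible representations. Every finite group $G$ of graded automorphisms lifts to a finite group $H$ acting on $V$ and $W$ (Lemma \ref{lift}). This gives our main result.

\begin{thm*}[Theorem \ref{main}]
Let $A=\Pi_Q(k)$ for any extended Dynkin quiver $Q$, and let $G$ be any finite subgroup of $\Autgr(A)$. The following are equivalent:
\begin{enumerate}
\item $\gldim A^G=2$.
\item $A^G$ is twisted Calabi--Yau.
\item $A$ is projective over $A^G$.
\item $W$ is a reflection-closed representation of $H$.
\end{enumerate}
\end{thm*}

Condition (4) is a finite computation with characters, and the theorem holds for the analogous algebras in all dimensions. In many cases the answer is more explicit (Theorem \ref{explicit}). In type $\widetilde A_{n-1}$ with $n\ge3$, a group fixing the vertices qualifies exactly when no nontrivial character occurs on both a purely nonstar and a purely star path with the same source. In type $D$ no nontrivial group fixing the vertices qualifies, and in type $E$ no nontrivial group does at all.

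One might have hoped to write (4) as ``$G$ is generated by quasi-reflections''. This is impossible, whatever the definition. Example \ref{extwelve} is a noncyclic group of order $12$, fixing the vertices of $\widetilde A_2$, whose fixed ring is twisted Calabi--Yau although this fails for every proper nontrivial subgroup. Finally, Theorem \ref{dimtwo} gives a criterion for all noetherian graded twisted Calabi--Yau algebras of dimension two. It does not extend to dimension three (Example \ref{exconifold}).

Several of our tools have predecessors. Lemma \ref{dual} rests on Van den Bergh's duality argument \cite{VdB1}. For division algebras it is due to Lauritzen and Thomsen, who deduced that the twisted Calabi--Yau property passes to fixed division rings \cite[Lemma 4.2 and Corollary 7.6]{LT}. Projectivity is automatic in their setting. For a related descent theorem on Hopf subalgebras, see \cite[Theorem 3.1]{BFG}. The sufficiency in Theorem \ref{cov} adapts the divided difference argument of Chevalley and Serre \cite{Ch,Se}. Reflection-by-reflection criteria for the descent of sheaves to $V/H$ appear in \cite{Lo,Ga}, and two-dimensional orders are studied through group actions of this kind in \cite{RVdB,CHI}. The modules in Theorem \ref{dimtwo} come from the quotient of a skew group ring by the ideal of its trivial idempotent, which is studied in \cite{BHZ,BFI}.

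\section{Preliminaries}

The field $k$ is algebraically closed of characteristic zero unless we say otherwise, and $\otimes$ means $\otimes_k$. Algebras are nonzero. Graded algebras are $\mathbb N$-graded and locally finite, and noetherian means noetherian on both sides. Representations of groups are finite-dimensional. A module is $\mathrm{FP}_\infty$ if it has a resolution by finitely generated projectives, and \emph{perfect} if it has such a resolution of finite length. This section collects the known facts that we use.

\begin{de}
Let $R$ be an algebra and $R^e=R\otimes R^{\op}$. Then $R$ is \emph{twisted Calabi--Yau of dimension $d$} if $R$ is perfect over $R^e$, the groups $\Ext^i_{R^e}(R,R\otimes R)$ vanish for $i\ne d$, and
\[
U_R=\Ext^d_{R^e}(R,R\otimes R)
\]
is an invertible bimodule. Here $\Ext$ is formed with the outer bimodule structure on $R\otimes R$, and the inner structure acts on the result.
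\end{de}

A nonzero perfect $R$-module $M$ satisfies
\begin{equation}\label{top}
\pdim M=\max\{i\mid \Ext^i_R(M,R)\ne0\}.
\end{equation}
So a twisted Calabi--Yau algebra of dimension $d$ has $\Hdim R=d$. Over any field, both global dimensions of an algebra $R$ are at most $\Hdim R$.

\begin{prop}[{\cite[Sections 2 and 3, Theorems 5.2 and 5.15]{RR}}]\label{graded}
Let $R$ be graded, with graded Jacobson radical $J$.
\begin{itemize}
\item[(a)] A graded module $M$ that is bounded below has $\pdim M\le m$ if and only if $\Tor^R_{m+1}(M,R/J)=0$. Moreover $\gldim R=\Hdim R$.
\item[(b)] Let $R$ be twisted Calabi--Yau of dimension $d$. Then $\Ext^i_R(T,R)=0$ for $i\ne d$ and every finite-dimensional graded module $T$. The functor $T\mapsto T^\vee=\Ext^d_R(T,R)$ is a duality between finite-dimensional graded left and right modules.
\end{itemize}
\end{prop}

\begin{lemma}\label{depth}
Let $R$ be a noetherian graded twisted Calabi--Yau algebra of dimension two. A finitely generated graded module $M$ has $\pdim M\le1$ if and only if it has no nonzero finite-dimensional graded submodule.
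\end{lemma}

\begin{proof}
The dual of a projective resolution of a finite-dimensional graded module $T$ resolves $T^\vee$. Hence $\Tor_2^R(M,T)\cong\Hom_R(T^\vee,M)$. Now apply Proposition \ref{graded}.
\end{proof}

\begin{prop}[{\cite[Corollary 4.3.5 and Theorem 4.4.2]{Mo}}]\label{finite}
Let $B$ be a noetherian algebra over any field. Let $C$ be the fixed ring of a finite group of invertible order, or of a finite-dimensional semisimple Hopf algebra. Then $C$ is noetherian, and $B$ is a finitely generated $C$-module on each side.
\end{prop}

In this situation, averaging by the normalized integral makes $C$ a direct summand of the $C$-bimodule $B$.

\begin{prop}[{\cite[Theorem 3.4]{CBH}, see also \cite{RVdB}}]\label{mckay}
Let $Q$ be extended Dynkin. Let $\Gamma\subset\SL(V)$, with $\dim V=2$, be a finite group whose McKay graph is the underlying graph of $Q$. Let $W=\bigoplus_{i\in Q_0}W_i$ be the sum of its irreducible representations. There is a graded isomorphism
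\[
\Pi_Q(k)\cong(k[V]\otimes\End W)^\Gamma
\]
which takes the trivial path $e_i$ to the projection onto $W_i$.
\end{prop}

\begin{de}
Let $B$ be graded and $G\subseteq\Autgr(B)$ finite. An \emph{equivariant projective} is a finitely generated graded projective right $B$-module $P$ with a graded $G$-action satisfying $g(pb)=g(p)g(b)$. We shall consider the condition
\begin{itemize}
\item[$(\ast)$] for every equivariant projective $P$, the module $P/P^GB$ is zero or infinite-dimensional.
\end{itemize}
\end{de}

\section{Case $\widetilde A_{n-1}$}\label{secA}

In this section we make $(\ast)$ explicit for $A=\Pi_Q(k)$, where $Q$ is the cycle with arrows $\alpha_i\colon i\to i+1$ for $i\in\mathbb Z/n$, and $n\ge3$. Paths are composed from left to right.

The defining relation says that $x=\sum\alpha_i$ and $y=\sum\alpha_i^*$ commute. The paths $e_ix^ay^b$ with $a,b\ge0$ form a basis of $A$ \cite[Section 3]{We}. Let $G\subseteq\Autgr(A)$ be a finite group fixing every $e_i$. It acts on $\alpha_i$ and $\alpha_i^*$ through characters $c_i$ and $t_i$, so it is abelian. The characters of the purely nonstar and the purely star paths starting at $i$ form the sets
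\[
\mathcal N_i=\{c_ic_{i+1}\cdots c_{i+a-1}\mid a\ge0\},\qquad
\mathcal S_i=\{t_{i-1}t_{i-2}\cdots t_{i-b}\mid b\ge0\}.
\]

\begin{prop}\label{paths}
Condition $(\ast)$ holds if and only if $\mathcal N_i\cap\mathcal S_i=\{1\}$ for all $i$.
\end{prop}

\begin{proof}
Decomposing $P/PA_{\ge1}$ under $A_0$ and $G$ shows that an equivariant projective $P$ is a sum of shifts of modules $\chi^{-1}\otimes e_iA$, with $\chi$ a character of $G$. For such a summand, the quotient in $(\ast)$ is $e_iA/e_iA_\chi A$, where $A_\chi$ is the $\chi$-eigenspace. It is zero exactly when $\chi=1$.

The space $e_iA_\chi$ is spanned by paths. The right ideal generated by $e_ix^ay^b$ is spanned by the $e_ix^{a'}y^{b'}$ with $a'\ge a$ and $b'\ge b$. So the quotient is finite-dimensional exactly when $e_iA_\chi$ contains some $e_ix^a$ and some $e_iy^b$, that is, when $\chi\in\mathcal N_i\cap\mathcal S_i$.
\end{proof}

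\section{Examples}

The examples below show what form a general theorem can take. They use Corollary \ref{fixed} and Theorem \ref{dimtwo}, by which $(\ast)$ characterizes twisted Calabi--Yau fixed rings in dimension two. No later proof depends on this section.

We begin with $A=\Pi_Q(k)$ for $Q=\widetilde A_2$. Proposition \ref{paths} accounts for the three examples of \cite[Section 4]{We}. Its condition holds in the first two. In the third, whose fixed ring has global dimension $3$, the paths $\alpha_2\alpha_3$ and $\alpha_1^*\alpha_3^*$ have the same nontrivial character.

Let $\zeta$ be a primitive cube root of unity, and let $\omega$ act on $A_m$ by $\zeta^m$.

\begin{ex}\label{extwelve}
Let $T\cong(\mathbb Z/2)^2$ be the group of conjugations by the units $\pm e_1\pm e_2\pm e_3$, and let $G=T\times\langle\omega\rangle$. The path $e_ix^ay^b$ is fixed by $T$ when $a\equiv b\pmod3$, and by $\omega$ when $a+b\equiv0\pmod 3$. Therefore
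\[
A^G\cong k[x^3,y^3]\times k[x^3,y^3]\times k[x^3,y^3],
\]
which is Calabi--Yau.

Let $G'$ be a proper nontrivial subgroup. If $G'\subseteq T$, then some $\alpha_i$ is not fixed. It has the same character as $\alpha_{i-1}^*\alpha_{i-2}^*$, since the two paths have the same endpoints. Otherwise $G'$ is generated by $\omega$ and a single conjugation, possibly trivial. Two of the three signs defining that conjugation agree, say those at $i-1$ and $i+1$. Then $\alpha_i$ and $\alpha_{i-1}^*$ have the same nontrivial character. In both cases $A^{G'}$ is not twisted Calabi--Yau.
\end{ex}

\begin{prop}
There is no subset $\mathcal R\subseteq\Autgr(A)$ such that, for all finite groups $G$ fixing the vertices, $A^G$ is twisted Calabi--Yau if and only if $G$ is generated by elements of $\mathcal R$.
\end{prop}

\begin{proof}
The group of Example \ref{extwelve} would contain an element $g\ne1$ of $\mathcal R$, and $A^{\langle g\rangle}$ would be twisted Calabi--Yau. But $\langle g\rangle$ is a proper subgroup, because that group is not cyclic.
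\end{proof}

\begin{ex}
The other classical implication fails too, once vertices may move. Let $r$ be the rotation $\alpha_i\mapsto\alpha_{i+1}$, $\alpha_i^*\mapsto\alpha_{i+1}^*$. The groups $\langle r\rangle$ and $\langle r\omega\rangle$ act freely on the vertices. Any such group satisfies $(\ast)$, because $p=(\sum_g g(p))e_i$ for $p\in Pe_i$. So both fixed rings are twisted Calabi--Yau. However $A^{\langle r\rangle}=k[x,y]$, and the fixed ring of $\langle r,r\omega\rangle$ is the singular ring $k[x^3,x^2y,xy^2,y^3]$.
\end{ex}

\begin{ex}\label{exconifold}
Let $B$ be the conifold algebra, with arrows $a_1,a_2\colon1\to2$ and $b_1,b_2\colon2\to1$ and relations
\[
a_1b_ja_2=a_2b_ja_1,\qquad b_1a_jb_2=b_2a_jb_1\qquad(j=1,2).
\]
It is a noetherian Calabi--Yau algebra of dimension three, the noncommutative crepant resolution of the quadric cone \cite{VdB2}. Two paths with the same source are equal exactly when they give the same commutative monomial.

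Let $G$ have order two, negating $a_1$ and fixing the other arrows, and let $B_-$ be the odd eigenspace. Each $e_iB/e_iB_-B$ has as a basis the paths from $i$ that avoid $a_1$, so it has Gelfand--Kirillov dimension two. Thus $(\ast)$ holds, and every nonzero $P/P^GB$ even has codimension one.

Yet $e_2B_-$ is not projective over $B^G$. Its lowest component has basis $b_1a_1,b_2a_1$, and these minimal generators satisfy $(b_1a_1)b_2=(b_2a_1)b_1$. So $B^G$ is not twisted Calabi--Yau.
\end{ex}

\begin{ex}\label{exsharp}
The two remaining hypotheses of Corollary \ref{fixed} cannot be dropped.

(a) In characteristic $p>0$, let $G$ act on $B=M_2(k[x])$ by conjugation with the powers of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $B$ is free over $B^G\cong k[x,\varepsilon]/(\varepsilon^2)$, which has infinite global dimension.

(b) The algebra $B=k\langle x,y,z\rangle/(zy-yz+x^2)$ is twisted Calabi--Yau of dimension two and is not noetherian \cite{Zh,RR}. The words avoiding $zy$ form a basis. Let $G$ negate $x$ and fix $y,z$, and let $w$ run over the words $y^az^b$. From the basis we see that $B=B^G\oplus\bigoplus_w wxB^G$ is free over $B^G$.

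Pair off the letters $x$ of an even basis word from left to right. Since $x^2=yz-zy$, the ring $B^G$ is generated by $y$, $z$ and the $xwx$ with $w\ne1$. Replacing each $zy$ by $xx$ is a degree-preserving bijection from the words in these generators to the even basis words. So $B^G$ is a free algebra on infinitely many generators, and it is not twisted Calabi--Yau.
\end{ex}

\section{Properties of the fixed ring of a twisted Calabi--Yau algebra}

We first prove the homological equivalence. Through Corollary \ref{fixed}, the field is arbitrary and no grading is assumed. Afterwards we relate the equivalence to $(\ast)$ in dimension two.

\begin{lemma}\label{dual}
Let $R$ be perfect over $R^e$, with $\Ext^i_{R^e}(R,R\otimes R)=0$ for $i\ne d$, and suppose that $U_R=\Ext^d_{R^e}(R,R\otimes R)$ is a projective left $R$-module. Let $M$ be an $(R,R')$-bimodule which is $\mathrm{FP}_\infty$ over $R'$. Then for all $q\in\mathbb Z$ there is an isomorphism of $(R',R)$-bimodules
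\[
\Ext^{d+q}_{R\otimes R'^{\op}}(M,R\otimes R')\cong\Ext^q_{R'}(M,R')\otimes_RU_R .
\]
\end{lemma}

\begin{proof}
Since $R$ is perfect over $R^e$, we have $\RHom_{R^e}(R,-)\cong U_R[-d]\otimes^L_{R^e}-$. So for a left $R$-module $X$ and a complex $Y$ of right $R$-modules,
\begin{equation}\label{vdb}
\RHom_{R^e}(R,X\otimes Y)\cong Y\otimes_R^LU_R\otimes_R^LX[-d].
\end{equation}
For a right $R'$-module $X'$ we obtain
\begin{align*}
\RHom_{R\otimes R'^{\op}}(M,X\otimes X')
&\cong\RHom_{R^e}\big(R,\RHom_{R'}(M,X\otimes X')\big)\\
&\cong\RHom_{R^e}\big(R,X\otimes\RHom_{R'}(M,X')\big)\\
&\cong\RHom_{R'}(M,X')\otimes_R^LU_R\otimes^L_RX[-d].
\end{align*}
The three steps are adjunction, the $\mathrm{FP}_\infty$ hypothesis, and \eqref{vdb}. Put $X=R$ and $X'=R'$ and take cohomology. The isomorphisms are natural in $X$ and $X'$, so they respect right multiplication on $R$ and left multiplication on $R'$.
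\end{proof}

\begin{thm}\label{split}
Let $B$ be twisted Calabi--Yau of dimension $d$. Let $C$ be a subalgebra which is a direct summand of the $C$-bimodule $B$, and assume that $B$ is $\mathrm{FP}_\infty$ over $C$ on each side. Then $\Hdim C\ge d$, and the following are equivalent:
\begin{itemize}
\item[(1)] $\Hdim C=d$.
\item[(2)] $C$ is twisted Calabi--Yau.
\item[(3)] $B$ is a projective right $C$-module.
\item[(3$'$)] $B$ is a projective left $C$-module.
\end{itemize}
\end{thm}

\begin{proof}
A projective bimodule resolution of $C$ splits as a complex of left $C$-modules. Applying $B\otimes_C-$ to it therefore gives a projective resolution of the $(B,C)$-bimodule $B$. Together with Lemma \ref{dual} for $M={}_BB_C$, this gives isomorphisms of $(C,B)$-bimodules
\begin{equation}\label{key}
\Ext^{d+q}_{C^e}(C,B\otimes C)\cong\Ext^q_C(B_C,C)\otimes_BU_B\qquad(q\in\mathbb Z).
\end{equation}
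The right side is nonzero for $q=0$, because the projection $B\to C$ is nonzero and $U_B$ is invertible. Hence $\Hdim C\ge d$. Note also that $\Ext^{d+q}_{C^e}(C,C\otimes C)$ is a $C$-bimodule summand of the left side.

$(1)\Rightarrow(3)$. The global dimension of $C$ is finite, so $B_C$ is perfect. By \eqref{key}, $\Ext^q_C(B_C,C)=0$ for $q>0$. By \eqref{top}, $B_C$ is projective.

$(3)\Rightarrow(1)$. A right $C$-module $X$ is a summand of $X\otimes_CB$. The latter has a projective $B$-resolution of length at most $d$, which is also a projective $C$-resolution. So the weak global dimension of $C$ is finite. Finitely presented flat modules are projective, so the $\mathrm{FP}_\infty$ module ${}_CB$ is perfect.

It follows that $B\otimes B$ is perfect over $C^e$. Then so is the perfect $B^e$-module $B$, and so is its summand $C$. By \eqref{key}, $\Ext^i_{C^e}(C,C\otimes C)=0$ for $i\ne d$. Now \eqref{top} gives $\Hdim C=d$.

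Passing to opposite algebras gives $(1)\Leftrightarrow(3')$.

$(2)\Rightarrow(1)$. Let $C$ have dimension $d'$. By \eqref{vdb} for $R=C$,
\[
\RHom_{C^e}(C,B\otimes C)\cong U_C\otimes_CB[-d'].
\]
This has nonzero cohomology in degree $d$, by \eqref{key}. Hence $d'=d$.

$(1)\Rightarrow(2)$. By what we have proved, it remains to show that $U_C=\Ext^d_{C^e}(C,C\otimes C)$ is invertible. By \eqref{key} it is a summand of $\Hom_C(B_C,C)\otimes_BU_B$. This is a finitely generated projective left $C$-module, since $B_C$ and ${}_BU_B$ are finitely generated projective. By symmetry, $U_C$ is finitely generated projective on both sides.

The functor $\RHom_{C^e}(-,C\otimes C)$ is an involutive duality on perfect complexes of bimodules, and it takes $C$ to $U_C[-d]$. Combining this with Lemma \ref{dual} for $R=R'=C$ and $M=U_C$, we get bimodule isomorphisms
\[
C\cong\Ext^d_{C^e}(U_C,C\otimes C)\cong\Hom_C(U_C,C)\otimes_CU_C .
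\]
So $U_C$ has a left inverse. By symmetry it has a right inverse, and hence it is invertible.
\end{proof}

\begin{cor}\label{fixed}
Let $B$ be a noetherian twisted Calabi--Yau algebra. Let $C$ be the fixed ring of a finite group of invertible order, or of a finite-dimensional semisimple Hopf algebra. Then the four conditions of Theorem \ref{split} are equivalent. If the algebra and the action are graded and $k$ is algebraically closed, then (1) reads $\gldim C=\gldim B$.
\end{cor}

\begin{proof}
Proposition \ref{finite} supplies the hypotheses of Theorem \ref{split}. The last assertion is Proposition \ref{graded}(a), which holds in every characteristic.
\end{proof}

We now return to our standing assumption on $k$.

\begin{thm}\label{dimtwo}
Let $B$ be a noetherian graded twisted Calabi--Yau algebra of dimension two, and let $G\subseteq\Autgr(B)$ be finite. Then $C=B^G$ is twisted Calabi--Yau if and only if $(\ast)$ holds.
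\end{thm}

\begin{proof}
Assume $(\ast)$. Give $E=kG\otimes B$ the diagonal action, so that $E^G\cong B$ as right $C$-modules. Put $I=E^GB$, and let $I'/I$ be the largest finite-dimensional graded submodule of $E/I$. Lemma \ref{depth} gives $\pdim E/I'\le1$, so $I'$ is an equivariant projective. Since $(I')^G=E^G$, condition $(\ast)$ forces $I'=I$.

Thus $I$ is projective and generated by finitely many homogeneous invariants. These define an equivariant surjection onto $I$ from a sum of shifts of $B$, and by averaging it splits equivariantly. Taking invariants shows that $I^G\cong B$ is projective over $C$. Now apply Corollary \ref{fixed}.

Conversely, let $C$ be twisted Calabi--Yau, so that $B$ is projective over $C$. Let $P$ be an equivariant projective for which $F=P/P^GB$ is finite-dimensional. The summand $P^G$ of $P$ is projective over $C$. So $P'=P^G\otimes_CB$ is an equivariant projective, and we have an exact sequence
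\[
0\longrightarrow K\longrightarrow P'\longrightarrow P\longrightarrow F\longrightarrow0 .
\]
Here $K$ is projective because $\gldim B=2$, and $K^G=0$ because $(P')^G=P^G$. Hence $\Hom_B(P',K)^G=\Hom_C(P^G,K^G)=0$. The long exact sequence then embeds $\End_B(K)^G$ in
\[
\Ext^1_B(P^GB,K)\cong\Ext^2_B(F,K),
\]
which is finite-dimensional by Proposition \ref{graded}(b).

Write $K=\varepsilon B^m$ for an idempotent $\varepsilon$ of $R=M_m(B)$. The ring $\End_B(K)=\varepsilon R\varepsilon$ is noetherian, so it is finite-dimensional by Proposition \ref{finite}. The left $\varepsilon R\varepsilon$-module $\varepsilon R$ is noetherian, because $X\mapsto RX$ embeds its lattice of submodules in the lattice of left ideals of $R$. So $K$ is finite-dimensional, and $K=0$ by Lemma \ref{depth}. Then $\pdim F\le1$, and the same lemma gives $F=0$.
\end{proof}

\section{The main theorem for algebras of covariants}

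In this section $H$ is a finite group, $V$ and $W$ are nonzero representations of $H$, and $S=k[V]$. Neither representation need be faithful. For representations $X$ and $Y$ of a group, write $X\prec Y$ if every irreducible constituent of $X$ occurs in $Y$.

\begin{de}
A representation $X$ of $H$ is \emph{locally subordinate} to $W$ if $X|_{H_L}\prec W|_{H_L}$ for every linear hyperplane $L\subset V$.
\end{de}

\begin{lemma}\label{closed}
$W$ is reflection-closed if and only if $X\prec W$ for every $X$ locally subordinate to $W$. In particular, $W$ is reflection-closed if and only if $W^*$ is.
\end{lemma}

\begin{proof}
Let $I$ be the annihilator of $W$ in $kH$, and let $I'\subseteq I$ be the ideal generated by all $I\cap kH_L$. All the group algebras involved are semisimple. So $IX=0$ means $X\prec W$, and $I'X=0$ means that $X$ is locally subordinate to $W$. An ideal of $kH$ is determined by the representations it annihilates.
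\end{proof}

\begin{thm}\label{cov}
The algebra $C=(S\otimes\End W)^H$ is twisted Calabi--Yau if and only if $W$ is reflection-closed.
\end{thm}

\begin{proof}
The matrix algebra $E=S\otimes\End W$ is noetherian and Calabi--Yau. As a right $E$-module with $H$-action, it is $W\otimes M$, where $M=S\otimes W^*$. By Corollary \ref{fixed}, we must show that $M$ is projective over $C$ exactly when $W$ is reflection-closed. Both $H$ and $S$ act on $M$ by $C$-linear maps, and $C_0=\End_H(W)$ is semisimple.

\emph{Sufficiency.} Put $T=\Tor_1^C(M,C_0)$. The graded algebra $\End_C(M)$ acts on the graded space $T$. Since taking invariants is exact,
\[
(W\otimes T)^H=\Tor_1^C\big((W\otimes M)^H,C_0\big)=\Tor_1^C(C,C_0)=0 .
\]
So $T$ has no constituent in common with $W^*$. Suppose that $T\ne0$, and let $T_m$ be its lowest nonzero component.

Fix a hyperplane $L$, with equation $x\in S_1$. Let $\pi\in kH_L$ be the sum of the central idempotents of those irreducible representations of $H_L$ that do not occur in $W^*$. The group $H_L$ acts trivially on $S/xS$, so $\pi$ annihilates $M/xM$. Hence
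\[
\partial=x^{-1}\pi\colon M\longrightarrow M
\]
is a well-defined $C$-linear map of degree $-1$. It annihilates $T_m$ for degree reasons, and therefore so does $\pi=x\partial$.

As $L$ was arbitrary, $T_m$ is locally subordinate to $W^*$. Lemma \ref{closed} gives $T_m\prec W^*$, a contradiction. Thus $T=0$, and $M$ is projective.

\emph{Necessity.} Let $M$ be projective over $C$, and let $X$ be locally subordinate to $W$. Consider the exact functor
\[
\Phi(N)=\Hom_S(S\otimes W,N)^H=\Hom_H(W,N)
\]
from $H$-equivariant $S$-modules to right $C$-modules. The module $\Phi(S\otimes X)=(X\otimes M)^H$ is a summand of $X\otimes M$, so it is finitely generated projective. Therefore
\[
P=\Phi(S\otimes X)\otimes_C(S\otimes W)
\]
is a graded equivariant summand of a finite sum of shifts of $S\otimes W$. The evaluation map $\varphi\colon P\to S\otimes X$ becomes an isomorphism under $\Phi$. So $\Phi$ annihilates $\ker\varphi$ and $\coker\varphi$.

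For $v\in V$, let $H_v$ be its stabilizer and let $N(v)=N/\mathfrak m_vN$ be the fibre of $N$. By the Chinese remainder theorem, $N$ maps onto $\Ind_{H_v}^HN(v)$. By Frobenius reciprocity,
\begin{equation}\label{fibre}
\Phi(N)=0\quad\Longrightarrow\quad\Hom_{H_v}(W,N(v))=0 .
\end{equation}

Remove from $V$ all fixed spaces $V^h$ of codimension at least two, and all intersections of two distinct hyperplanes of the form $V^h$. Call the remaining set $V^\circ$. For $v\in V^\circ$, the group $H_v$ lies in some $H_L$, so $X\prec W$ over $H_v$. The fibre of $\coker\varphi$ at $v$ is a quotient of $X$, and so it vanishes by \eqref{fibre}.

Thus $\varphi$ is a split surjection of $S$-modules near $v$, and the fibre of $\ker\varphi$ embeds in $P(v)$. Since $P(v)\prec W$ over $H_v$, this fibre vanishes too. As $\ker\varphi$ is torsion-free, it is zero.

So $\varphi$ is a map between free $S$-modules of equal rank whose determinant has no zero on $V^\circ$. The complement of $V^\circ$ contains no hypersurface, so the determinant is a nonzero constant. Hence $\varphi$ is an isomorphism, and $X\cong P(0)\prec W$.
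\end{proof}

\section{The main theorem for preprojective algebras}

We now apply Theorem \ref{cov} to abstract groups of graded automorphisms. Let $\Gamma\subset\GL(V)$ be a finite group without pseudo-reflections, let $W$ be the sum of its irreducible representations, and put
\[
S=k[V],\qquad Z=S^\Gamma,\qquad E=S\otimes\End W,\qquad A=E^\Gamma .
\]
By Proposition \ref{mckay}, these algebras include all preprojective algebras of extended Dynkin type. They are noetherian, and they are twisted Calabi--Yau of dimension $\dim V$ by Theorems \ref{cov} and \ref{split}.

\begin{lemma}\label{lift}
Let $G\subseteq\Autgr(A)$ be finite. There is an extension of finite groups
\[
1\longrightarrow\Gamma\times\mu\longrightarrow H\longrightarrow G\longrightarrow1
\]
together with representations of $H$ on $V$ and $W$ extending those of $\Gamma$, with the following properties. The group $\mu$ acts trivially on $V$ and by scalars on $W$, and the action of $H$ on $E$ restricts to the given action of $G$ on $A$. In particular $A^G=E^H$.
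\end{lemma}

\begin{proof}
Put $F=\Frac S$. The group $\Gamma$ acts freely on $V$ outside codimension two. By Galois descent, $F\otimes_ZA=F\otimes\End W$, and $S_{\mathfrak p}A=S_{\mathfrak p}\otimes\End W$ for each height one prime $\mathfrak p$ of $S$. So the centre of $A$ is $Z$, and
\begin{equation}\label{hull}
E=\bigcap_{\operatorname{ht}\mathfrak p=1}S_{\mathfrak p}A .
\end{equation}

For $g\in G$, the automorphism $g|_Z$ extends to a graded automorphism of $S$. We recall the standard argument (compare \cite{Ko}). By purity of the branch locus and the simple connectedness of affine space, $F$ is the largest finite extension of $\Frac Z$ unramified at all height one primes of $Z$. So $g|_Z$ extends to an automorphism $\sigma$ of $F$, and $\sigma$ preserves the integral closure $S$ of $Z$. If $\theta$ is the Euler derivation of $S$, then $\sigma\theta\sigma^{-1}-\theta$ vanishes on $Z$, and hence on its algebraic extension $S$. So $\sigma$ is graded.

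The pairs $(\sigma,g)\in\Autgr(S)\times G$ with $\sigma|_Z=g|_Z$ thus form an extension of $G$ by $\Gamma$. Such a pair acts on $F\otimes_ZA$ by $\sigma\otimes g$, and it preserves $E$ by \eqref{hull}. It preserves degrees on $SA$. It therefore preserves degrees on $E$, since $E$ is torsion-free over $S$ and $E/SA$ is a graded torsion module.

By the Skolem--Noether theorem, the pair acts on $E_0=\End W$ as conjugation by some $u\in\GL(W)$, which is unique up to a scalar. Let $H$ be the group of all such triples $(\sigma,g,u)$ with $(\det u)^{|\Gamma|}=1$. It acts on $V$ through $\sigma$ and on $W$ through $u$. It contains $\Gamma$ as the triples $(\gamma,1,\gamma|_W)$. Take for $\mu$ the subgroup of triples $(1,1,u)$.
\end{proof}

\begin{thm}\label{main}
Let $A$ be as above, for instance $A=\Pi_Q(k)$ with $Q$ extended Dynkin. Let $G$ be any finite subgroup of $\Autgr(A)$, and let $H$ be as in Lemma \ref{lift}. The following are equivalent:
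\begin{enumerate}
\item $\gldim A^G=\gldim A$.
\item $A^G$ is twisted Calabi--Yau.
\item $A$ is projective over $A^G$ on one side (and then on both).
\item $W$ is a reflection-closed representation of $H$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{fixed} gives the equivalence of (1), (2) and (3). Since $A^G=E^H$, Theorem \ref{cov} gives the equivalence of (2) and (4).
\end{proof}

For $\Gamma=1$ this is the classical theorem. We finish by determining the groups explicitly in three situations.

\begin{thm}\label{explicit}
Let $A=\Pi_Q(k)$, and let $G\subseteq\Autgr(A)$ be finite.
\begin{itemize}
\item[(a)] If $Q=\widetilde A_{n-1}$ with $n\ge3$ and $G$ fixes the vertices, then $A^G$ is twisted Calabi--Yau if and only if $\mathcal N_i\cap\mathcal S_i=\{1\}$ for all $i$.
\item[(b)] If $Q$ has type $\widetilde D$ and $G$ fixes the vertices, then $A^G$ is twisted Calabi--Yau only for $G=1$.
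\item[(c)] If $Q$ has type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$, then $A^G$ is twisted Calabi--Yau only for $G=1$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is Proposition \ref{paths} combined with Theorem \ref{dimtwo}.

For (b) and (c), assume that $W$ is reflection-closed, and put $\Gamma'=\Gamma\times\mu$. The $W_i$ are pairwise nonisomorphic irreducible representations of $\Gamma'$. The group $H$ permutes them as $G$ permutes the $e_i$, namely by automorphisms of the underlying graph. Let $H(i)$ be the stabilizer of $W_i$. The space $\Hom_{\Gamma'}(W_i,W)$ is spanned by the inclusion, which is $H(i)$-invariant. Consequently
\begin{equation}\label{triv}
Y\prec W\quad\Longrightarrow\quad H(i)\text{ acts trivially on }\Hom_{\Gamma'}(W_i,Y).
\end{equation}
Let $\delta=\det V^*$. This character of $H$ is trivial on $\Gamma'$, and $V^*\cong1\oplus\delta$ over each $H_L$.

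\emph{Step 1: $\delta$ is trivial on the stabilizer of the extending vertex.} In types $D$ and $E$, the $\Gamma$-module $V^*$ is irreducible. Label the vertices so that $W_0$ is trivial and $W_1\cong V^*$ over $\Gamma$. Then $H(0)=H(1)$. This is clear in (b). In (c) it holds because $1$ is the only neighbour of $0$, and $0$ is the only leaf adjacent to $1$. Call this group $K$.

By Schur's lemma, $W_1\cong W_0\otimes V^*\otimes\psi$ over $K$, for a character $\psi$ of $K/\Gamma'$. So $W_0\otimes\psi$ and $W_0\otimes\psi\delta$ are summands of $W_1$ over $K\cap H_L$, for every $L$. The family of subgroups $H_L$ is stable under conjugation. By Mackey's formula, the representations of $H$ induced from these two characters are therefore locally subordinate to $\Ind_K^HW_1\subseteq W$.

By Lemma \ref{closed}, both induced representations are $\prec W$. Now \eqref{triv} with $i=0$ shows that $\psi$ and $\psi\delta$ are trivial on $K$. Hence $\delta|_K=1$.

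\emph{Step 2: $W\otimes V^*\prec W$.} Put $Y=\Ind_K^HW_0\subseteq W$ and $Y_m=Y\otimes(V^*)^{\otimes m}$. By Step 1, $Y\otimes\delta\cong Y$. So over each $H_L$, the representation $Y_m$ is a sum of copies of $Y$. Thus $Y_m\prec W$ for all $m$.

Since $\Gamma$ acts faithfully on $V$, each $W_i$ occurs in some $Y_m|_{\Gamma'}$. Only one irreducible $H$-constituent of $W$ contains $W_i$, so that constituent occurs in $Y_m$. Hence every constituent of $W\otimes V^*$ occurs in some $Y_{m+1}$, and therefore in $W$.

\emph{Step 3.} By Step 2 and \eqref{triv}, the group $H(j)$ acts trivially on
\[
\Hom_{\Gamma'}(W_j,V^*\otimes W)=A_1e_j
\]
for every $j$. So an element of $G$ fixing a vertex $j$ fixes all arrows ending at $j$, and with them all neighbours of $j$. As $Q$ is connected, it fixes every vertex and every arrow, and it is the identity. In (b) all of $G$ fixes every vertex, and in (c) all of $G$ fixes the branch vertex. So $G=1$.
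\end{proof}

\begin{rem}
Part (b) fails for groups that move vertices. Let $p\ge2$, let $H'\subset\GL_2(k)$ be the group of monomial matrices whose nonzero entries are $2p$-th roots of unity, and let $D$ be its diagonal subgroup. Then $\Gamma=H'\cap\SL_2(k)$ has type $\widetilde D_{p+2}$. The representation
\[
W=\bigoplus_{a=0}^p\Ind_D^{H'}\psi_a,\qquad \psi_a(\operatorname{diag}(s,t))=s^a,
\]
contains each irreducible representation of $\Gamma$ once.

Let $N\subset\GL(W)$ be generated by the sign changes of the $p+1$ summands and by the operator that equals $\operatorname{diag}(1,-1)$ on each summand, in its induced basis. Let $N$ act trivially on $V$. It commutes with $H'$ up to sign, so $N\rtimes H'$ induces a finite group $G$ of automorphisms of $A$. The ring $E^N$ consists of the diagonal matrices over $S$. Hence $A^G$ is a product of $p+1$ copies of the polynomial ring $S^D$, and it is Calabi--Yau.
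\end{rem}

\end{document}
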